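\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathsf G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Sl}{\mathcal S}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introconjecture}[introtheorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introassumptions}[introtheorem]{Assumptions}

\title[The homogeneous Fino--Vezzoni conjecture]{A short proof of the Fino--Vezzoni conjecture on homogeneous spaces}
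\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kwong's theorem that balanced and pluriclosed metrics can coexist on a compact quotient of a complex homogeneous space with compact isotropy only if the quotient is K\"ahler. We use the pluriclosed metric to normalise the invariant balanced metrics, and show by a single variation that a balanced metric of largest volume is K\"ahler.
\end{abstract}
\maketitle

\section{Introduction}

On a complex manifold of dimension $n\geq 2$, the K\"ahler condition $d\omega=0$ for a Hermitian metric $\omega$ has two much-studied weakenings: $\omega$ is \textit{balanced} when $d\omega^{n-1}=0$, and \textit{pluriclosed} when $\partial\dbar\omega=0$. Fino and Vezzoni \cite[Problem 3]{FV15} asked whether a compact non-K\"ahler manifold can carry a metric of each kind. The expected answer is no:

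\begin{introconjecture}\label{conj}
Every compact complex manifold carrying a balanced metric and a (possibly different) pluriclosed metric carries a K\"ahler metric.
\end{introconjecture}

The purpose of this note is to simplify the proof of the homogeneous case, which is due to Kwong \cite[Theorem C]{Kwo26}.

\begin{introassumptions}\label{assum}
We are given:
\begin{enumerate}
\item a connected complex manifold $X$ with $\dim_{\mathbb C}X=n\geq2$;
\item a smooth transitive action of a connected real Lie group $\G$ on $X$ by biholomorphisms, whose isotropy groups are compact;
\item a discrete subgroup $\Gamma\leq\G$ which acts freely on $X$, with compact quotient $Y=\Gamma\backslash X$.
\end{enumerate}
\end{introassumptions}

\begin{introtheorem}[Kwong]\label{thm main}
Under Assumptions \ref{assum}, if $Y$ carries a balanced metric and a pluriclosed metric, then it carries a K\"ahler metric.
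\end{introtheorem}

Cases of Theorem \ref{thm main} known before \cite{Kwo26} include nilmanifolds \cite{FV16,AN22}, homogeneous spaces of compact groups with finite fundamental group \cite{FGV19}, and quotients of Lie groups with vanishing first Bott--Chern class \cite{FV26}. Outside the homogeneous setting, Conjecture \ref{conj} is known in Fujiki's class \cite{Chi14} and for twistor spaces \cite{Ver14}. A fuller list is given in \cite{Kwo26}. Kwong's method has since been adapted by Chen and Zheng \cite{CZ26} to Hermitian connections with parallel torsion, and by Cao and Chen \cite{CC26} to the homogeneous Streets--Tian conjecture.

Throughout, \textit{invariant} means $\G$-invariant, and invariant forms on $X$ are also regarded as forms on $Y$. Write $\V(\omega):=\int_Y\omega^n/n!$ for the volume. Given a Hermitian metric $\sigma$ on $Y$, which need not be invariant, put
$$\B_\sigma:=\Big\{\text{invariant balanced metrics }\omega\ :\ \int_Y\sigma\wedge\omega^{n-1}=1\Big\}.$$
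Theorem \ref{thm main} is contained in the following statement, which is the one we prove.

\begin{introtheorem}\label{thm max}
Under Assumptions \ref{assum}, let $Y$ carry a balanced metric, and let $\sigma$ be a pluriclosed metric on $Y$. Then $\V$ attains a maximum on $\B_\sigma$, and every maximiser is K\"ahler.
\end{introtheorem}

Kwong also proves two refinements of Theorem \ref{thm main} \cite[Theorems F and H]{Kwo26}. We do not need them, but they follow quickly from the same extremal problem. For an invariant Hermitian metric $\omega_0$, define its \textit{invariant Aeppli slice} $\Sl$ by
$$\A:=\{(d\xi)^{1,1}:\xi\text{ an invariant real $1$-form}\},\qquad \Sl:=\{\omega\in\omega_0+\A:\omega>0\}.$$
The \textit{pluriclosed flow} \cite{ST10,ST13} is the equation $\partial_t\omega=-(\rho^B_\omega)^{1,1}$ for pluriclosed metrics, where $\rho^B_\omega$ is the Bismut--Ricci form.

\begin{introtheorem}[Kwong]\label{thm slice}
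Under Assumptions \ref{assum}, let $Y$ carry a balanced metric, and let $\omega_0$ be an invariant Hermitian metric.
\begin{enumerate}
\item\label{part1} Exactly one metric $\omega_*\in\Sl$ is balanced. It is K\"ahler if $\omega_0$ is pluriclosed.
\item\label{part2} If $\omega_0$ is pluriclosed and $c_1(Y)=0$ in $H^2(Y,\mathbb R)$, then $\omega_*$ is flat, and the pluriclosed flow from $\omega_0$ is defined for all $t\geq0$ and tends smoothly to $\omega_*$.
\end{enumerate}
\end{introtheorem}

\subsection{Outline and proof strategy}
The proofs in \cite{Kwo26,CZ26} have four stages. One symmetrises both given metrics and maximises the volume on the Aeppli slice of the pluriclosed one. One then shows, using a duality between invariant forms, that critical points are balanced. Finally, one quotes the theorem of Alexandrov and Ivanov \cite{AI01} that a metric which is both balanced and pluriclosed is K\"ahler.

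In Section \ref{sec 2}, we keep Kwong's idea of maximising a determinant over a compact convex set of invariant forms, but we exchange the roles of the two metrics. Our maximiser $\omega$ is balanced by construction. Since $\sigma$ is pluriclosed, we may move $\omega^{n-1}$ in the direction $\ii\partial\dbar\omega^{n-2}$, and the derivative of the volume in this direction is a positive multiple of $|\partial\omega|^2$. This one computation replaces the last two stages above, and no Aeppli slice is needed. Moreover, $\sigma$ is never symmetrised: it enters only through Stokes' theorem. All that remains of symmetrisation is the average of one closed form, recalled in Appendix \ref{sec A}. Section \ref{sec 3} proves Theorem \ref{thm slice} and plays no part in the proof of Theorem \ref{thm main}.

The individual ingredients are known. The $(n-1)$-st root in Lemma \ref{lem root} is Michelsohn's \cite{Mic82}. Lemma \ref{lem identity} is a form of the identity behind the theorem of Matsuo and Takahashi \cite{MT01} that balanced astheno-K\"ahler metrics are K\"ahler. The direction $\ii\partial\dbar\omega^{n-2}$ is the velocity of the Anomaly flow of Phong, Picard and Zhang \cite{PPZ19}. An extremal property of the volume of a Calabi--Yau metric within its balanced class appears in the work of Fu, Wang and Wu \cite{FWW10}.

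\subsection{On the use of AI}
The argument and the text of this note were produced by an AI system.

\section{Proof of Theorem \ref{thm max}}\label{sec 2}

As the isotropy is compact, $X$ has a positive invariant volume form $\mu$. A real $(n-1,n-1)$-form $\Phi$ determines, and is determined by, the Hermitian form $H_\Phi$ on $(1,0)$-covectors given by
$$H_\Phi(\alpha,\beta)\,\mu=\ii\,\alpha\wedge\overline\beta\wedge\Phi.$$
We write $\Phi>0$ or $\Phi\geq0$ if $H_\Phi$ is positive definite or semidefinite, respectively. If $\chi=\ii\sum_j\theta^j\wedge\overline\theta{}^j$ is a Hermitian metric written in a unitary coframe, then
\begin{equation}\label{eq frame}
\chi\wedge\Phi=\sum_jH_\Phi(\theta^j,\theta^j)\,\mu,\qquad
H_{\chi^{n-1}}(\theta^j,\theta^k)\,\mu=\delta_{jk}\,\frac{\chi^n}{n}.
\end{equation}

For invariant $\Phi$, let $\det\Phi$ be the determinant of $H_\Phi$ in a fixed basis at a fixed point. A change of basis multiplies $\det$ by a positive constant. The matrix of $H_{\omega^{n-1}}$ is a fixed positive multiple of the cofactor matrix of $\omega$. Hence there is a constant $C>0$ such that all invariant Hermitian metrics $\omega$ satisfy
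\begin{equation}\label{eq volume}
\det(\omega^{n-1})=C\,\V(\omega)^{n-1}.
\end{equation}

Let $\Z$ be the space of closed invariant real $(n-1,n-1)$-forms. It is finite-dimensional, since an invariant form is determined by its value at one point.

\begin{lemma}\label{lem root}
Every $\Phi>0$ in $\Z$ equals $\omega^{n-1}$ for an invariant balanced metric $\omega$, and
$$\frac{d}{dt}\bigg|_{t=0}\log\det(\omega^{n-1}+t\Psi)=n\,\frac{\omega\wedge\Psi}{\omega^n}\qquad\text{for all }\Psi\in\Z.$$
\end{lemma}

\begin{proof}
Let $\chi$ be the invariant Hermitian metric whose unitary coframes are the $H_\Phi$-orthonormal ones. By \eqref{eq frame}, $\chi^{n-1}=c\,\Phi$ with $c=\chi^n/(n\mu)>0$. The function $c$ is invariant, hence constant, so we may take $\omega=c^{-1/(n-1)}\chi$.

By \eqref{eq frame} again, in an $\omega$-unitary coframe $H_{\omega^{n-1}}$ is the scalar matrix $\omega^n/(n\mu)$, and $H_\Psi$ has trace $(\omega\wedge\Psi)/\mu$. The derivative is $\tr(H_{\omega^{n-1}}^{-1}H_\Psi)$, which gives the formula.
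\end{proof}

\begin{proposition}\label{prop max}
Let $Y$ carry a balanced metric, and let $\sigma$ be any Hermitian metric on $Y$. Then $\V$ attains a maximum on $\B_\sigma$, and every maximiser $\omega$ satisfies
\begin{equation}\label{eq critical}
\omega\wedge\Psi=0\qquad\text{for all $\Psi\in\Z$ with }\int_Y\sigma\wedge\Psi=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq frame}, the linear function $\Phi\mapsto\int_Y\sigma\wedge\Phi$ is positive on every nonzero element of the closed cone $\{\Phi\in\Z:\Phi\geq0\}$. Therefore
$$\CC:=\Big\{\Phi\in\Z\ :\ \Phi\geq0,\ \int_Y\sigma\wedge\Phi=1\Big\}$$
is compact. Averaging the $(n-1)$-st power of a balanced metric (Lemma \ref{lem average}) and rescaling, we find an element $\Phi>0$ in $\CC$. So the maximum of $\det$ on $\CC$ is positive, and it is attained only at forms $\Phi>0$. By Lemma \ref{lem root}, the forms $\Phi>0$ in $\CC$ are the powers $\omega^{n-1}$ with $\omega\in\B_\sigma$. Thus \eqref{eq volume} shows that $\V$ has a maximiser on $\B_\sigma$, and that $\omega^{n-1}$ maximises $\det$ on $\CC$ for every such maximiser $\omega$.

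If $\Psi$ is as in \eqref{eq critical}, then $\omega^{n-1}+t\Psi\in\CC$ for small $|t|$. The derivative in Lemma \ref{lem root} must therefore vanish.
\end{proof}

\begin{lemma}\label{lem identity}
If $n\geq3$, then every balanced metric $\omega$ satisfies
$$\omega\wedge\ii\partial\dbar\omega^{n-2}=(n-2)!\,|\partial\omega|^2\,\frac{\omega^n}{n!}.$$
\end{lemma}

\begin{proof}
The balanced condition says that $\partial\omega\wedge\omega^{n-2}=0$, that is, $\partial\omega$ is primitive. Conjugating gives $\omega\wedge\dbar\omega^{n-2}=0$, and applying $\ii\partial$ to this equation gives
$$\omega\wedge\ii\partial\dbar\omega^{n-2}=-\ii\,\partial\omega\wedge\dbar\omega^{n-2}=-(n-2)\,\ii\,\partial\omega\wedge\overline{\partial\omega}\wedge\omega^{n-3}.$$
Now take $\varphi=\partial\omega$ in the pointwise Hodge--Riemann relation for primitive $(2,1)$-forms:
\begin{equation}\label{eq HR}
-\ii\,\varphi\wedge\overline\varphi\wedge\frac{\omega^{n-3}}{(n-3)!}=|\varphi|^2\,\frac{\omega^n}{n!}.\qedhere
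\end{equation}
\end{proof}

\begin{remark}
Equation \eqref{eq HR} is textbook linear algebra \cite[Section 1.2]{Huy05}, and can be checked directly. In a unitary coframe, write $\varphi=\varphi'+\sum_{j\neq k}a_{jk}\,\theta^j\wedge\ii\,\theta^k\wedge\overline\theta{}^k$, where $\varphi'$ collects the monomials with three distinct indices. The left-hand side of \eqref{eq HR} is $\omega^n/n!$ times
$$|\varphi'|^2-\sum_j\sum_{k\neq l}a_{jk}\overline{a_{jl}}=|\varphi|^2-\sum_j\Big|\sum_ka_{jk}\Big|^2,$$
where $a_{jj}:=0$. The condition $\varphi\wedge\omega^{n-2}=0$ says precisely that $\sum_ka_{jk}=0$ for each $j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm max}]
A maximiser exists by Proposition \ref{prop max}; let $\omega$ be any one. If $n=2$, then balanced means K\"ahler, so assume $n\geq3$. The form $\Psi:=\ii\partial\dbar\omega^{n-2}$ lies in $\Z$. Since $\sigma$ is pluriclosed, Stokes' theorem gives
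$$\int_Y\sigma\wedge\Psi=\int_Y\ii\partial\dbar\sigma\wedge\omega^{n-2}=0.$$
Hence $\omega\wedge\Psi=0$ by \eqref{eq critical}, and $\partial\omega=0$ by Lemma \ref{lem identity}. As $\omega$ is real, it is K\"ahler.
\end{proof}

\section{Proof of Theorem \ref{thm slice}}\label{sec 3}

\begin{proof}[Proof of \eqref{part1}]
The Hodge star $*$ of $\omega_0$ preserves invariance. Consequently, $(\eta,\Psi)\mapsto\int_Y\eta\wedge\Psi$ is a perfect pairing between the invariant real forms of types $(1,1)$ and $(n-1,n-1)$. By Stokes' theorem,
$$\int_Y(d\xi)^{1,1}\wedge\Psi=\int_Y\xi\wedge d\Psi,$$
and the choice $\xi=*d\Psi$ shows that the annihilator of $\A$ is exactly $\Z$ (compare \cite[Proposition 2.1]{Kwo26}). Thus the annihilator of $\Z$ is $\A$.

Apply Proposition \ref{prop max} with $\sigma=\omega_0$, and let $\omega$ be a maximiser. By \eqref{eq critical}, there is a constant $c$ such that $\omega-c\,\omega_0$ annihilates $\Z$. Pairing with $\omega^{n-1}$ gives $c=\int_Y\omega^n>0$. So $\omega_*:=\omega/c$ is a balanced metric in $\Sl$. If $\omega_0$ is pluriclosed, then $\omega_*$ is K\"ahler by Theorem \ref{thm max}.

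For uniqueness, let $\omega_*$ be any balanced metric in $\Sl$, and let $\chi\in\Sl$. Then $\chi-\omega_*\in\A$ annihilates $\omega_*^{n-1}\in\Z$, so the constant $\tr_{\omega_*}\chi$ equals $n$. Together with the AM--GM inequality, this gives
\begin{equation}\label{eq amgm}
\tr_{\omega_*}\chi=n\quad\text{and}\quad\V(\chi)<\V(\omega_*)\qquad\text{for all }\chi\in\Sl\setminus\{\omega_*\}.
\end{equation}
At most one element $\omega_*$ of $\Sl$ can have this property.
\end{proof}

\begin{proof}[Proof of \eqref{part2}]
We use three standard facts.
\begin{itemize}
\item The Bismut-- and Chern--Ricci forms are related by $\rho^B_\omega=\rho^C_\omega-dd^*_\omega\omega$ \cite{AI01,ST13}.
\item On a compact manifold, the pluriclosed flow is determined by its initial metric \cite{ST10}.
\item Ricci-flat homogeneous Riemannian manifolds are flat \cite[Theorem 7.61]{Bes87}.
\end{itemize}

Invariant metrics have volume forms which agree up to constants, so they all have the same Chern--Ricci form $\rho$, namely the Ricci form of the K\"ahler metric $\omega_*$. Since $\rho$ is a closed $(1,1)$-form of constant trace, it is $\omega_*$-harmonic on $Y$. It is also exact, because $c_1(Y)=0$. Hence $\rho=0$, and $\omega_*$ is flat.

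The flow is therefore the ODE $\partial_t\omega=(dd^*_\omega\omega)^{1,1}\in\A$ on $\Sl$. As in \cite{Kwo26}, the volume is monotone:
$$\frac{d}{dt}\V(\omega)=\int_Y dd^*_\omega\omega\wedge\frac{\omega^{n-1}}{(n-1)!}=\langle dd^*_\omega\omega,\omega\rangle_{L^2(\omega)}=\|d^*_\omega\omega\|^2_{L^2(\omega)}.$$
So the solution stays in $\{\chi\in\Sl:\V(\chi)\geq\V(\omega_0)\}$. On this set the trace is fixed by \eqref{eq amgm} and the determinant is bounded away from zero. The set is therefore compact, and the solution exists for all $t\geq0$.

As $\V$ is bounded, $\|d^*_\omega\omega\|_{L^2(\omega)}\to0$ along some sequence $t_j\to\infty$. A subsequence of $\omega(t_j)$ then converges to a balanced metric in $\Sl$, which must be $\omega_*$. By monotonicity, every limit point of $\omega(t)$ as $t\to\infty$ has volume $\V(\omega_*)$, and so equals $\omega_*$ by \eqref{eq amgm}. Thus $\omega(t)\to\omega_*$ in a finite-dimensional space of smooth forms, and hence smoothly.
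\end{proof}

\appendix
\section{Symmetrising a closed form}\label{sec A}

The averaging below goes back to Belgun \cite{Bel00} and Fino--Grantcharov \cite{FG04} for Lie groups. In the present setting it is part of \cite[Proposition A.1]{Kwo26}. We prove the little that we use.

\begin{lemma}\label{lem average}
Under Assumptions \ref{assum}, if $Y$ carries a balanced metric $\omega_B$, then $\Z$ contains a form $\Phi>0$.
\end{lemma}

\begin{proof}
The manifold $\Gamma\backslash\G$ is compact, because $Y$ and the isotropy groups are. A left Haar measure on $\G$ descends to a finite measure $m$ on it. Each right translation multiplies $m$ by a constant and preserves the total mass, so $m$ is right-invariant. Lift $\omega_B$ to $X$, and write $L_g$ for the action of $g\in\G$. The form $L_g^*\omega_B$ depends only on the coset $\Gamma g$, so we may set
$$\Phi:=\int_{\Gamma\backslash\G}L_g^*\omega_B^{n-1}\;dm(\Gamma g).$$
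The integrand is a smooth family of closed positive $(n-1,n-1)$-forms with compact parameter space, so $\Phi$ is closed and positive. It is invariant because $L_h^*L_g^*=L_{gh}^*$ and $m$ is right-invariant.
\end{proof}

\begin{thebibliography}{FWW10}

\bibitem[AI01]{AI01} B. Alexandrov and S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. \textbf{14} (2001), 251--265.

\bibitem[AN22]{AN22} R. M. Arroyo and M. Nicolini, \emph{SKT structures on nilmanifolds}, Math. Z. \textbf{302} (2022), 1307--1320.

\bibitem[Bel00]{Bel00} F. A. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem[Bes87]{Bes87} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CC26]{CC26} K. Cao and S. Chen, \emph{The Streets--Tian conjecture on compact homogeneous quotients}, arXiv:2610.25229.

\bibitem[Chi14]{Chi14} I. Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3561--3568.

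\bibitem[CZ26]{CZ26} S. Chen and F. Zheng, \emph{Hermitian connections with parallel torsion and the Fino--Vezzoni conjecture}, arXiv:2609.27809.

\bibitem[FG04]{FG04} A. Fino and G. Grantcharov, \emph{Properties of manifolds with skew-symmetric torsion and special holonomy}, Adv. Math. \textbf{189} (2004), 439--450.

\bibitem[FGV19]{FGV19} A. Fino, G. Grantcharov and L. Vezzoni, \emph{Astheno-K\"ahler and balanced structures on fibrations}, Int. Math. Res. Not. (2019), no.~22, 7093--7117.

\bibitem[FV15]{FV15} A. Fino and L. Vezzoni, \emph{Special Hermitian metrics on compact solvmanifolds}, J. Geom. Phys. \textbf{91} (2015), 40--53.

\bibitem[FV16]{FV16} A. Fino and L. Vezzoni, \emph{On the existence of balanced and SKT metrics on nilmanifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2455--2459.

\bibitem[FV26]{FV26} A. Fino and L. Vezzoni, \emph{A note on the pluriclosed flow on balanced manifolds with $c_1=0$}, arXiv:2606.03176.

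\bibitem[FWW10]{FWW10} J. Fu, Z. Wang and D. Wu, \emph{Form-type Calabi--Yau equations}, Math. Res. Lett. \textbf{17} (2010), 887--903.

\bibitem[Huy05]{Huy05} D. Huybrechts, \emph{Complex geometry: an introduction}, Springer, 2005.

\bibitem[Kwo26]{Kwo26} J. Kwong, \emph{The Fino--Vezzoni conjecture on homogeneous spaces}, arXiv:2608.08665.

\bibitem[Mic82]{Mic82} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. \textbf{149} (1982), 261--295.

\bibitem[MT01]{MT01} K. Matsuo and T. Takahashi, \emph{On compact astheno-K\"ahler manifolds}, Colloq. Math. \textbf{89} (2001), 213--221.

\bibitem[PPZ19]{PPZ19} D. H. Phong, S. Picard and X. Zhang, \emph{A flow of conformally balanced metrics with K\"ahler fixed points}, Math. Ann. \textbf{374} (2019), 2005--2040.

\bibitem[ST10]{ST10} J. Streets and G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), no.~16, 3101--3133.

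\bibitem[ST13]{ST13} J. Streets and G. Tian, \emph{Regularity results for pluriclosed flow}, Geom. Topol. \textbf{17} (2013), 2389--2429.

\bibitem[Ver14]{Ver14} M. Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. \textbf{18} (2014), 897--909.

\end{thebibliography}

\end{document}
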